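# A short proof of the Cohn-Vossen inequality for Q-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wei and Xu proved a sharp two-sided bound for the total Q-curvature of a complete conformal metric on $\mathbb R^n$. They assume only that the scalar curvature is nonnegative near infinity and that the negative part of the Q-curvature is integrable. We give a one-page proof from the mean value inequality and a Jensen-type formula. The same two tools give short proofs of their theorems on Ricci curvature, curvature growth and gaps. They also remove the isoperimetric hypothesis from the growth theorems and extend the gap theorems to all orders, as those authors conjectured.

## 1. Introduction

Let $n\ge4$ be even and let $g=e^{2u}|dx|^2$ be a smooth metric on $\mathbb R^n$, with scalar curvature $R_g$ and volume element $d\mu_g=e^{nu}dx$. Its Q-curvatures are defined by
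$$(-\Delta)^{n/2}u=Q^{(n)}e^{nu},\qquad (-\Delta)^k e^{\frac{n-2k}{2}u}=Q^{(2k)}e^{\frac{n+2k}{2}u}.$$
Throughout, $k$ is an integer with $1\le k\le\frac{n-2}{2}$. Put $\gamma=\frac12(n-1)!\,|\mathbb S^n|$. The standing hypothesis is:

**(H)** $g$ is complete, $R_g\ge0$ outside a compact set, and $\int (Q^{(n)})^-\,d\mu_g<\infty$.

The main theorem is the following.

**Theorem A** (Li–Wei–Xu [LWX, Theorem 1.1]). *Under* (H), *$Q^{(n)}$ is integrable and*
$$0\le\int_{\mathbb R^n}Q^{(n)}\,d\mu_g\le\gamma .$$

We also prove the next three theorems, which contain all the other theorems stated in the introduction of [LWX]. Let $B^g_\rho$ be the geodesic ball of radius $\rho$ about a fixed point. Let
$$I_g=\inf_\Omega \frac{\operatorname{Vol}_g(\partial\Omega)^{n/(n-1)}}{\operatorname{Vol}_g(\Omega)},$$
where $\Omega$ ranges over smooth bounded domains.

**Theorem B.** *If* (H) *holds and $Q^{(n)}\ge0$, then $g$ has nonnegative sectional curvature. In particular $\operatorname{Ric}_g\ge0$.*

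**Theorem C.** *Under* (H), *as $\rho\to\infty$,*
$$\int_{B^g_\rho}|\mathrm{Rm}|_g^p\,d\mu_g=O(\rho^{n-2p})\qquad\text{for }1\le p\le\tfrac{n-1}{2},$$
$$\int_{B^g_\rho}|Q^{(2k)}|^p\,d\mu_g=O(\rho^{n-2kp})\qquad\text{for }1\le p\le\tfrac{n-1}{2k}.$$
*In particular, Yau's bound $\int_{B^g_\rho}|\sigma_k(\operatorname{Ric}_g)|\,d\mu_g=O(\rho^{n-2k})$ holds.*

**Theorem D.** *Suppose that* (H) *holds, $Q^{(n)}\ge0$, and $u$ is not constant. Then there is $c>0$ such that, for all large $\rho$,*

1. $\int_{B^g_\rho}|Q^{(2k)}|\,d\mu_g\ge c\rho$;
2. $\int_{B^g_\rho}|Q^{(2k)}|\,d\mu_g\ge c\rho^{n-2k}$ *if $I_g>0$.*

### Previous results

Theorem A is an analogue of the theorems of Cohn-Vossen and Huber for surfaces. When $Q^{(n)}$ is assumed integrable, the upper bound is due to Chang–Qing–Yang [CQY] for $n=4$, and to Fang [F] and Ndiaye–Xiao [NX] in higher dimensions. The lower bound in that case appears in [L]. For $n=4$, integrability of only the negative part was treated by Chang–Hang–Yang [CHY], under further curvature bounds, and by Ma–Qing [MQ].

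The only proof of the full Theorem A that I know is the one in [LWX]. It uses:

- asymptotics of spherical means of logarithmic potentials;
- the Wei–Xu super-polyharmonicity lemma, applied after truncating $Q^{(n)}$;
- a polyharmonic Liouville theorem, to show that $u$ is a logarithmic potential up to a constant (that $g$ is *normal*).

These steps give the upper bound $2\gamma$. The sharp bound $\gamma$ is then taken from the isoperimetric deficit formula of [CQY, F, NX].

The Ricci statement in Theorem B is [LWX, Theorem 1.2]. The sectional statement was proved for complete normal metrics by Li and Xu [LX].

Theorem C was proved in [LWX, Theorems 1.3, 1.4 and §6] under the extra assumption $I_g>0$ and without the upper endpoint for $p$. Their estimate for the Ricci tensor also assumes $Q^{(n)}\ge0$ and $R_g\ge0$ everywhere. The proof rests on Wang's theorem on strong $A_\infty$ weights [W].

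Theorems 1.6 and 1.7 of [LWX] are weaker forms of Theorem D for $k\le2$. They exclude growth $O(\log\rho)$, and growth $O(\rho^{n-2k-\varepsilon})$ when $I_g>0$.

For scalar curvature, Ma [M] has since proved Yau's bound, with the exact limit, and a sharp gap theorem. His results hold on all complete noncompact locally conformally flat manifolds with $\operatorname{Ric}\ge0$, and they essentially cover the case $k=1$ of Theorem D.

### What is new

The main contribution is the proof of Theorem A in §2. It uses only the minimum principle, the mean value inequality, and the fundamental solution
$$(-\Delta)^{n/2}\log\frac1{|x|}=\gamma\,\delta_0. \tag{1}$$
It needs neither the three ingredients listed above nor the deficit formula. Integrability and both sharp bounds come from a single limit.

The proofs of Theorems C and D replace $A_\infty$ theory by a sum over dyadic annuli, and they need no information on the sign of $Q^{(2k)}$. They settle two conjectures from the introduction of [LWX]: that $I_g>0$ is unnecessary for the growth bound, and that the gap theorems hold for every $k$. To my knowledge, both statements are new in this generality.

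Some steps are borrowed, and all of them are proved below. The barrier in Lemma 1 is standard and also appears in [LWX, Proposition 3.2]. Rescaling after subtracting a minimum, together with a weak Harnack inequality, is used for $n$-superharmonic functions in [M]. The Cauchy–Schwarz idea in §3 is from [LWX] (see also [LX]), so the simplification there lies in reaching the representation formula. Lemma 2(b) is the argument of Brezis and Merle [BM].

### Notation

We write $B_r$ for the Euclidean ball of radius $r$ about $0$. Set
$$f=\gamma^{-1}(-\Delta)^{n/2}u,\qquad \alpha=\int_{\mathbb R^n} f\,dx\in(-\infty,+\infty].$$
Since $f^-\in L^1$, the number $\alpha$ is well defined, and Theorem A says that $0\le\alpha\le1$. For $r\ge1$ and integers $j\ge0$, put
$$m(r)=\min_{|x|\le3r}u,\qquad u_r(x)=u(rx)-m(r),\qquad f_r(x)=r^nf(rx),$$
$$A=\{1<|x|<2\},\qquad A_j=2^jA,\qquad \ell_j=2^je^{m(2^j)}.$$
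Positive constants $c,C$ may depend on $g$ and on fixed exponents, but not on $r$, $j$ or $\rho$.

## 2. Proof of Theorem A

**Lemma 1.** *For all $r\ge1$, we have $u_r\ge0$ on $B_3$ and $\int_{B_3}e^{u_r}dx\le C$.*

*Proof.* The first claim holds by definition. The function $v=e^{(n-2)u/2}$ satisfies
$$-\Delta v=\tfrac{n-2}{4(n-1)}R_g\,v^{\frac{n+2}{n-2}},$$
so it is positive and superharmonic outside some ball. By the minimum principle, $v\ge c|x|^{2-n}$ outside that ball. Hence $v\ge c\,\Gamma$ on $\mathbb R^n$, where $\Gamma=(1+|x|^2)^{(2-n)/2}$.

Since $\Delta\Gamma<0$ everywhere, $V=v+\Lambda\Gamma$ is superharmonic on all of $\mathbb R^n$ for a large constant $\Lambda$. Moreover $v\le V\le Cv$. Choose $x_0$ with $|x_0|\le3r$ and $u(x_0)=m(r)$. The mean value inequality on the ball of radius $6r$ about $x_0$ gives
$$Cv(x_0)\ge V(x_0)\ge\frac1{|B_{6r}|}\int_{B_{3r}}v\,dx .$$
Dividing by $v(x_0)$ and rescaling yields $\int_{B_3}e^{(n-2)u_r/2}dx\le C$. This suffices, because $\frac{n-2}{2}\ge1$ and $u_r\ge0$ on $B_3$. ∎

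**A Jensen-type formula.** Fix a smooth nonincreasing function $\eta:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Let
$$G(x)=\int_{|x|}^\infty\eta(s)\,\frac{ds}{s}.$$
This function is smooth away from $0$, vanishes outside $B_{1/2}$, and differs from $\log\frac1{|x|}$ by a constant near $0$. By (1), $\gamma^{-1}(-\Delta)^{n/2}G=\delta_0-\psi$, where $\psi$ is smooth and vanishes outside $B_{1/2}$. Convolving with $u_r$ gives
$$u_r=G*f_r+\psi*u_r. \tag{2}$$
Lemma 1 bounds $u_r$ in $L^1(B_3)$, so
$$|\psi*u_r|+|\nabla(\psi*u_r)|\le C\quad\text{on }B_2. \tag{3}$$
Evaluate (2) at $x=0$. Since $G(y/r)=\int_0^r\eta(|y|/t)\,\frac{dt}t$, Fubini's theorem gives
$$m(r)=-\int_0^rM(t)\,\frac{dt}{t}+O(1),\qquad\text{where } M(t)=\int\eta(|y|/t)f(y)\,dy. \tag{4}$$

**Conclusion.** By monotone convergence, applied to $f^+$ and to $f^-\in L^1$, we have $M(t)\to\alpha$ as $t\to\infty$. Hence (4) gives
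$$\lim_{r\to\infty}\frac{m(r)}{\log r}=-\alpha ,$$
including when $\alpha=+\infty$. Since $m(r)\le u(0)$, we get $\alpha\ge0$.

By completeness, every Euclidean ray has infinite $g$-length. Averaging over directions and using Lemma 1,
$$\infty=\int_{\mathbb S^{n-1}}\int_1^\infty e^{u(s\theta)}\,ds\,d\theta=\sum_{j\ge0}\ell_j\int_A e^{u_{2^j}}|x|^{1-n}dx\le C\sum_{j\ge0}\ell_j. \tag{5}$$
On the other hand, $\ell_j^{1/j}\to2^{1-\alpha}$. The root test therefore forces $\alpha\le1$. In particular $f\in L^1$, and Theorem A is proved. ∎

## 3. Proof of Theorem B

Let $K(z)=z/|z|^2$, so that $\nabla G(z)=-\eta(|z|)K(z)$. Fix $x$. Differentiate (2), evaluate at $x/r$, and divide by $r$. By (3), as $r\to\infty$,
$$\nabla u(x)=-\int\eta(|x-y|/r)\,K(x-y)f(y)\,dy+O(1/r).$$
Since $f$ is integrable and locally bounded, we obtain under (H) alone that
$$\nabla u=-K*f. \tag{6}$$
The derivatives of $K$ of order at most $n-2$ are locally integrable and bounded at infinity. So (6) may be differentiated $n-2$ times under the integral sign.

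Now suppose $f\ge0$. After a rotation, it is enough to consider the plane spanned by $\partial_1,\partial_2$. Its sectional curvature $\kappa$ is given by the standard conformal change formula
$$e^{2u}\kappa=-\partial_1^2u-\partial_2^2u-\sum_{i\ge3}(\partial_iu)^2 .$$
Put
$$T_i(x)=\int\frac{(x_i-y_i)^2}{|x-y|^4}f(y)\,dy\ \ge0 .$$
Differentiating (6) gives $-\partial_1^2u-\partial_2^2u=2\sum_{i\ge3}T_i$. Applying Cauchy–Schwarz to (6) gives $(\partial_iu)^2\le\alpha T_i$. Therefore
$$e^{2u}\kappa\ge(2-\alpha)\sum_{i\ge3}T_i\ge0. \qquad ∎$$

## 4. Proof of Theorem C

**Lemma 2.** *Under* (H), *the following bounds hold uniformly for $r\ge1$.*

(a) *$\|\nabla^iu_r\|_{L^q(A)}\le C$ whenever $i\ge1$, $q\ge1$ and $iq<n$.*

(b) *$\int_Ae^{qu_r}dx\le C$ for each fixed $q>0$.*

*Proof.* (a) Rescaling (6) gives $\nabla u_r=-K*f_r$, so $|\nabla^iu_r|\le C\,|x|^{-i}*|f_r|$. The $L^q(A)$ norm of $x\mapsto|x-y|^{-i}$ is bounded uniformly in $y$, and $\|f_r\|_{L^1}=\|f\|_{L^1}$. Minkowski's integral inequality gives the claim.

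(b) By continuity, we need only consider large $r$. Then the measure $d\nu=q|f_r|\,\mathbf 1_{\{|y|\ge1/2\}}\,dy$ has mass at most $1$, because $f\in L^1$. For $x\in A$, the function $G(x-y)\ge0$ vanishes when $|y|<\frac12$. So (2), (3) and Jensen's inequality give
$$e^{qu_r(x)}\le C\exp\Big(\int G(x-y)\,d\nu(y)\Big)\le C\Big(1+\int e^{G(x-y)}d\nu(y)\Big).$$
Integrate over $A$, using $e^{G(z)}\le1+|z|^{-1}$. ∎

From now on we translate so that the geodesic balls are centred at $0$. Let $\Phi=|\mathrm{Rm}|_g^p$ and $s=2p$, or let $\Phi=|Q^{(2k)}|^p$ and $s=2kp$. In both cases $s\le n-1$. Put
$$Du=\max_{1\le i\le s}|\nabla^iu|^{1/i}.$$
We have $e^{2u}|\mathrm{Rm}|_g\le C(|\nabla^2u|+|\nabla u|^2)$. Also, $e^{2ku}Q^{(2k)}$ is a linear combination of products of derivatives of $u$ whose orders add up to $2k$. Hence in both cases $\Phi\le Ce^{-su}(Du)^s$.

Choose $t>1$ with $st<n$. By Lemma 2(a), $(Du_r)^s$ is bounded in $L^t(A)$. Taking $r=2^j$, we get from scaling, Hölder's inequality and Lemma 2(b) that
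$$\int_{A_j}\Phi\,d\mu_g\le C\ell_j^{\,n-s}\int_Ae^{(n-s)u_r}(Du_r)^s\,dx\le C\ell_j^{\,n-s}. \tag{7}$$

Let $L_J=\ell_0+\dots+\ell_J$. By (5), $L_J\to\infty$. Since $m$ is nonincreasing, $\ell_{j+1}\le2\ell_j$, and so $L_{J+1}\le3L_J$. Every curve crossing $A_j$ has $g$-length at least $\ell_j$, so
$$B^g_{L_J}\subset B_{2^{J+1}}. \tag{8}$$
Given a large $\rho$, take the least $J$ with $L_J\ge\rho$. Then $L_J\le3\rho$. Since $n-s\ge1$,
$$\int_{B^g_\rho}\Phi\,d\mu_g\le C+C\sum_{j\le J}\ell_j^{\,n-s}\le C+CL_J^{\,n-s}\le C\rho^{n-s}.$$
The statement about $\sigma_k$ follows from $|\sigma_k(\operatorname{Ric}_g)|\le C|\mathrm{Rm}|_g^k$. ∎

## 5. Proof of Theorem D

Since $f\ge0$ and $u$ is not constant, (6) and Theorem A give $0<\alpha\le1$.

**Step 1. There is $j_0$ such that**
$$\int_{A_j}|Q^{(2k)}|\,d\mu_g\ge c\,\ell_j^{\,n-2k}\qquad\text{for }j\ge j_0. \tag{9}$$
Put $b=\frac{n-2k}2$ and $r=2^j$. The left side of (9) equals
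$$\ell_j^{\,n-2k}\int_Ae^{bu_r}\,|\Delta^ke^{bu_r}|\,dx,$$
and $e^{bu_r}\ge1$ on $A$. So if (9) fails, then $\Delta^ke^{bu_r}\to0$ in $L^1(A)$ along a sequence $r\to\infty$.

By (6), $\nabla u_r(x)=-\int K(x-y/r)f(y)\,dy$. Continuity of translation in $L^1_{\rm loc}$ and dominated convergence give $\nabla u_r\to-\alpha K$ in $L^1(A)$. The means of $u_r$ over $A$ are bounded by Lemma 1. By Poincaré's inequality, a subsequence of $u_r$ therefore converges almost everywhere on $A$ to $a-\alpha\log|x|$, for some constant $a$.

By Lemma 2(b), $e^{bu_r}$ is bounded in $L^2(A)$. Along this subsequence it thus converges in $L^1(A)$ to $e^{ab}|x|^{-\beta}$, where $\beta=b\alpha$. Passing to the limit in distributions gives $\Delta^k|x|^{-\beta}=0$ on $A$. But
$$(-\Delta)^k|x|^{-\beta}=|x|^{-\beta-2k}\prod_{i=0}^{k-1}(\beta+2i)(n-2-2i-\beta),$$
and every factor is positive because $0<\beta<n-2k$. This contradiction proves (9).

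**Step 2. Passing to geodesic balls.** The function $d=d_g(0,\cdot)$ is locally Lipschitz, with $|\nabla d|\le e^u$ almost everywhere. So the gradient of $x\mapsto d(2^jx)$ has norm at most $\ell_je^{u_{2^j}}$. Morrey's inequality on $A$ and Lemma 2(b) with $q=n+1$ give $\operatorname{osc}_{A_j}d\le C\ell_j$. Summing over $j$, we find a constant $C_0$ with
$$B_{2^{J+1}}\subset B^g_{C_0L_J}\qquad\text{for all }J.$$
For large $\rho$, take the largest $J$ with $C_0L_J\le\rho$. Then
$$L_J\ge\frac{\rho}{3C_0},\qquad \int_{B^g_\rho}|Q^{(2k)}|\,d\mu_g\ge c\sum_{j=j_0}^J\ell_j^{\,n-2k}. \tag{10}$$

**Step 3. Summing.** By (4), $c\lambda_j\le\ell_j\le C\lambda_j$, where
$$\lambda_j=2^j\exp\Big(-\int_0^{2^j}M(t)\,\frac{dt}t\Big).$$
Since $f\ge0$, we have $M\le\alpha$, and hence $\lambda_{j+1}\ge2^{1-\alpha}\lambda_j$. In particular $\ell_j\ge c$, so $\ell_j^{\,n-2k}\ge c\,\ell_j$. Now (10) gives part 1.

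If $\alpha<1$, the same inequality for $\lambda_j$ gives $L_J\le C\ell_J$. The last term of the sum in (10) then gives the bound in part 2.

It remains to show that $\alpha=1$ forces $I_g=0$. In this case $M(t)\to1$, so $\lambda_{j+1}/\lambda_j\to1$, and therefore
$$\ell_J^{-n}\sum_{j<J}\ell_j^{\,n}\to\infty .$$
By Lemma 2(b) with $q=n-1$, some sphere $\partial B_t\subset A_J$ has $g$-area at most $C\ell_J^{\,n-1}$. The ball it bounds has $g$-volume at least $|A|\sum_{j<J}\ell_j^{\,n}$. Letting $J\to\infty$ gives $I_g=0$. ∎

**Remark (both rates are sharp).** For $0<\tau\le1$, let $u=-\frac\tau2\log(1+|x|^2)$. The metric is complete. It has $R_g\ge0$, because $e^{(n-2)u/2}=\Gamma^{\tau/2}$ is superharmonic. It has $Q^{(n)}>0$, because up to an additive constant $u$ is a positive multiple of $\log\frac{2}{1+|x|^2}$, which defines the round metric.

For $\tau=1$, the $\ell_j$ lie between two positive constants, so (7) and (8) give $\int_{B^g_\rho}|Q^{(2k)}|\,d\mu_g=O(\rho)$. For $\tau<1$, the map $x\mapsto e^{u(x)}x$ is bi-Lipschitz from $(\mathbb R^n,g)$ onto Euclidean space. Thus $I_g>0$, and Theorem C gives the matching bound $O(\rho^{n-2k})$.
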